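\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Nearly Optimal Streaming Algorithms for Non-monotone Submodular Maximization with a Matroid Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an additive $0.0008$, how well a \emph{non-monotone} submodular function can be maximized subject to a matroid constraint in a single pass, using memory nearly linear in the rank $k$. The answer depends on the running time. With time exponential in $k$ we obtain $0.3178$-approximation, which equals the best ratio known for monotone functions and nearly matches a known hardness of $0.31857$. In polynomial time we obtain $0.3064$-approximation, and we prove that $0.3072$-approximation requires $2^{\Omega(k)}$ value queries. The previous best ratio in both regimes was $0.1921$. Both of our ratios are exactly optimal if the monotone ratio is optimal, as has been conjectured. We also show that a much larger memory helps very little: $0.35$-approximation requires storing $2^{k^{\Omega(1)}}$ elements, even for monotone functions and partition matroids. Thus, the ratio $\frac12$ that is achievable for a cardinality constraint cannot be approached for matroids in $\mathrm{poly}(k)$ space.
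\end{abstract}

\section{Introduction}

This paper is about maximizing a non-negative submodular function, which need not be monotone, over the independent sets of a matroid whose elements arrive in a stream. Data summarization is a typical application. The objective rewards a summary for being informative and penalizes it for being redundant, and the matroid expresses requirements such as a quota for each topic. The algorithm sees the data once, in an adversarial order, and its memory should be nearly linear in the rank $k$ of the matroid. Such an algorithm is called a \emph{semi-streaming} algorithm.

For a cardinality constraint, the best possible ratio is known. A threshold rule gives $(\frac12-\varepsilon)$-approximation for monotone functions~\cite{BMKK}, and this is optimal~\cite{FNSZ}. Alaluf, Ene, Feldman, Nguyen and Suh~\cite{AEFNS} showed that the same ratio is achievable without monotonicity. Their algorithm hands a small summary of the stream to an offline $\alpha$-approximation algorithm, and obtains the ratio $\frac{\alpha}{1+\alpha}-\varepsilon$. It therefore reaches $\frac12-\varepsilon$ in exponential time, and a smaller ratio in polynomial time.

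For general matroids, the monotone case is now almost settled as well. Chakrabarti and Kale~\cite{CK} gave $\frac14$-approximation, and Feldman, Liu, Norouzi-Fard, Svensson and Zenklusen~\cite{FLNSZ} improved this to $\rho-\varepsilon$, where
\[
 \rho=\frac{1}{\lambda+2}=0.31784\ldots\enspace,\qquad\text{and $\lambda=1.14619\ldots$ is the positive root of } e^\lambda=\lambda+2\enspace.
\]
Very recently, Hajiaghayi, Mittal and Monemizadeh~\cite{HMM} proved that no semi-streaming algorithm achieves $0.31857$, and conjectured that $\rho$ is optimal.

Much less is known without monotonicity. Chekuri, Gupta and Quanrud~\cite{CGQ} obtained the ratio $0.1488$, which was improved to $0.1715$ in~\cite{FKK} and to $0.1921$ in~\cite{FLNSZ}. The last ratio is the best one known, even when exponential time is allowed (see the table of results in~\cite{BFLS}). In addition, the hard streams of~\cite{HMM} have length $k^{1+o(1)}$, so they say nothing about an algorithm with, for example, quadratic memory. This leaves three questions.
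\begin{itemize}
\item \emph{Can non-monotone functions be maximized over a matroid as well as monotone ones, as is the case for a cardinality constraint?}
\item \emph{What is the best ratio achievable in polynomial time?}
\item \emph{Does $\mathrm{poly}(k,1/\varepsilon)$ space suffice for $(\frac12-\varepsilon)$-approximation over a matroid?}
\end{itemize}

\textbf{Our contributions.}
We give a single-pass algorithm that stores $O(k\varepsilon^{-1}\log(k/\varepsilon))$ elements, and two ways to post-process them (Theorem~\ref{thm:main}). Exhaustive search yields $(\rho-\varepsilon)$-approximation for every non-negative submodular function and every matroid. A polynomial-time procedure yields $(\beta-\varepsilon)$-approximation, where
\[
 \beta=\varphi(\rho)=0.30649\ldots\enspace,\qquad \varphi(r)=\frac{4r(1-r)}{(2-r)^2}\enspace.
\]

The loss described by $\varphi$ is unavoidable. We show that a semi-streaming algorithm which beats $\varphi(r)$ with a subexponential number of value queries can be converted into a semi-streaming $r$-approximation for monotone functions (Theorem~\ref{thm:transfer}). Together with~\cite{HMM}, this rules out $0.3072$-approximation in polynomial time. Hence, polynomial time is provably weaker than exponential time for this problem, and in polynomial time the non-monotone case is provably harder than the monotone one. Table~\ref{tab:results} summarizes the bounds. We do not close the remaining gaps, which are smaller than $0.0008$. Both come from the gap in the monotone case, and the conjecture of~\cite{HMM} would make $\rho$ and $\beta$ the exact thresholds.

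\begin{table}[ht]
\centering
\begin{tabular}{llccc}
\hline
Objective & Time & Previous ratio & New ratio & Hardness\\
\hline
monotone & polynomial & $0.3178$ \cite{FLNSZ} & -- & $0.31857$ \cite{HMM}\\
non-monotone & exponential in $k$ & $0.1921$ \cite{FLNSZ} & $\mathbf{0.3178}$ & $0.31857$ \cite{HMM}\\
non-monotone & polynomial & $0.1921$ \cite{FLNSZ} & $\mathbf{0.3064}$ & $\mathbf{0.3072}$\\
\hline
\end{tabular}
\caption{Single-pass semi-streaming bounds for a matroid constraint. New results are in bold.}
\label{tab:results}
\end{table}

We answer the third question in the negative. Every $0.35$-approximation algorithm must store $2^{k^{\Omega(1)}}$ elements, even for a monotone function and a partition matroid (Theorem~\ref{thm:memory}). To the best of our knowledge, no hardness below $\frac12$ was known for $\mathrm{poly}(k)$ space. An exponential bound is the most one can hope for, because space exponential in $\mathrm{poly}(k)$ allows one to approach the ratio $\frac12$~\cite{HKMY}.

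\textbf{Our techniques.}
The pass over the stream combines two known ideas. As in~\cite{FLNSZ}, we keep one independent set for each threshold in a geometric sequence, and we use the same fractional weights. As in~\cite{AEFNS}, an accepted element is stored, but only a tiny fraction of it enters the fractional solution. The difficulty is that the stored optimal elements must later be added in full, and in a matroid they may displace the most valuable part of that solution. We show that the \emph{rejected} optimal elements certify that enough of the solution survives.

Running an offline $\alpha$-approximation algorithm on the stored elements, as in~\cite{AEFNS}, guarantees only $\alpha/(1+(\lambda+1)\alpha)$. This is below $0.235$ for every $\alpha$ achievable with polynomially many queries. We therefore optimize jointly over the elements to add and the part of the fractional solution to keep. The pass supplies a linear lower bound on the value of the kept part, and an inequality of Aggarwal and Lu~\cite{AL} linearizes the value of the added part. Gradient ascent over a single polytope then handles both.

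\subsection{Additional related work}

Offline, the optimal ratio for a monotone function and a matroid is $1-1/e$~\cite{CCPV}. For non-monotone functions, the ratio $0.401$ of Buchbinder and Feldman~\cite{BF} was recently improved to $4/9$ by Aggarwal and Lu~\cite{AL}, who also ruled out $0.4705$ with polynomially many queries. Aggarwal and Du~\cite{AD} then obtained $2\sqrt3-3\approx0.464$ for the continuous relaxation. The constant $\rho$ first appeared in the work of Chan et al.~\cite{CHJKT} on online algorithms with preemption. For partition matroids, the streaming algorithm of~\cite{HMY} for $b$-matchings gives the ratio $1/4.727\approx0.2115$ for non-monotone functions. Streams in random order, where better ratios are possible, are studied in~\cite{BFLS,NVZ}.

\section{Preliminaries}

\textbf{Basic notation.}
Let $V$ be a ground set of size $n$. We write $\one_S$ for the indicator vector of $S\subseteq V$. The coordinate-wise maximum, minimum and product of vectors are denoted by $\vee$, $\wedge$ and $\odot$. The objective $f\colon2^V\to\mathbb{R}_{\ge0}$ is submodular, that is, $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B\subseteq V$. The constraint is a matroid of rank $k\ge1$. Loops can be discarded on arrival, so we assume that there are none. We fix an optimal independent set $\opt$, and let
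\[
 \mu=\max\bigl\{f(\varnothing),\ \max\nolimits_{u\in V}f(\{u\})\bigr\}\le f(\opt)\enspace.
\]
Every non-empty set $S$ has $f(S)\le|S|\mu$. In particular, we may assume that $\mu>0$.

\textbf{The model.}
An algorithm knows $n$ and $k$, and it has value and independence oracles for sets of stored elements. It is a semi-streaming algorithm if it uses $k\cdot\mathrm{polylog}(n)$ memory. As usual, an element or a number occupies one word. The ratio of a randomized algorithm refers to the expected value of its output.

\textbf{The multilinear extension.}
For $x\in[0,1]^V$, let $\mathtt{R}(x)$ contain each element $u$ independently with probability $x_u$, and let $F(x)=\Ex[f(\mathtt{R}(x))]$. The derivative $\partial_uF(x)$ does not depend on $x_u$ and is non-increasing in $x$. Moreover, $F(x)+F(y)\ge F(x\vee y)+F(x\wedge y)$. Applying \cite[Lemma~2.2]{BFNS} to the function $f(S\cup\cdot)$ gives
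\begin{equation}\label{eq:sampling}
 F(x\vee\one_S)\ge(1-\|x\|_\infty)\cdot f(S)\enspace.
\end{equation}

\textbf{Rounding.}
The matroid polytope $P$ is the convex hull of the indicator vectors of the independent sets, and it is down-closed. Given $x\in P$ as a convex combination of such vectors, swap rounding~\cite{CVZ} merges the sets one at a time into a random independent set $S\subseteq\supp(x)$ with $\Ex[f(S)]\ge F(x)$. (The sets are first padded into bases with dummy elements. Monotonicity is not needed.) In particular, $F(x)\le f(\opt)$ for all $x\in P$.

\section{Simplified Algorithm}\label{sec:simplified}

The following theorem states our algorithmic results.

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1/2)$, there are two single-pass algorithms for maximizing a non-negative submodular function subject to a matroid constraint, each of which stores $O(k\varepsilon^{-1}\log(k/\varepsilon))$ elements and numbers:
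\begin{itemize}
\item[(a)] a deterministic $(\rho-\varepsilon)$-approximation algorithm running in time $n\cdot2^{O(k\varepsilon^{-1}\log(k/\varepsilon))}$;
\item[(b)] a randomized $(\beta-\varepsilon)$-approximation algorithm running in time $\mathrm{poly}(n,1/\varepsilon)$.
\end{itemize}
\end{theorem}

The algorithms have an integer parameter $m\ge2$, which will be $\Theta(1/\varepsilon)$, and they maintain a vector $a\in[0,1]^V$. Let $\Gamma=mk$. In this section we make two assumptions, which are removed in Section~\ref{sec:full}. The first is that we are given a number $\tau$ with $\mu/\Gamma^2\le\tau\le\mu/\Gamma$. The second is that, when an element $u$ arrives, we can obtain a weight $w_u$ such that
\begin{equation}\label{eq:weight}
 \partial_uF(a)-\tau/m\le w_u\le\partial_uF(a)
\end{equation}
for the current vector $a$. We write $\err$ for any term of the form $O(1/m)\cdot f(\opt)$, where the hidden constant is absolute.

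\subsection{Processing the stream}

Let $h=\lceil(2m/\lambda)\ln\Gamma\rceil$, and define the thresholds $\theta_i=\tau e^{\lambda i/m}$. Note that $\theta_{i-m}=\rho\theta_i$, and that $w_u\le\mu\le\theta_h$ for every element $u$. Algorithm~\ref{alg:stream} keeps an independent set $A_i$ for each \emph{level} $0\le i\le h$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{MatroidSummary} (simplified) $(m,\tau)$}\label{alg:stream}
Let $a\gets\zero$, and let $A_i\gets\varnothing$ for every $0\le i\le h$.\;
\For{each arriving element $u$}{
 Obtain a weight $w_u$ obeying~\eqref{eq:weight}.\;
 \If{there is a level $i$ such that $\theta_i\le w_u$ and $A_i\cup\{u\}$ is independent}{
  Pick one such $i$, add $u$ to $A_i$, and set $a_u\gets\theta_i/(mw_u)$.\;
 }
}
\Return the sets $A_i$, and the values $a_u$ and $w_u$ of their elements.
\end{algorithm}

From now on, $a$ and $A_i$ denote the final values of these variables. Let $U=\bigcup_iA_i$ be the set of stored elements, and let $W=\ip{w}{a}=\frac1m\sum_i\theta_i|A_i|$. The next observation is immediate.

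\begin{observation}\label{obs:basic}
The sets $A_i$ are disjoint, and $|U|\le(h+1)k$. Every $u\in U$ has $w_u\ge\tau$ and $a_u\le1/m$.
\end{observation}

We first show that the weights give a linear lower bound on $F$ below $a$, and that this bound is almost tight at $a$.

\begin{lemma}\label{lem:linear}
Every vector $\zero\le z\le a$ has $F(z)\ge f(\varnothing)+\ip{w}{z}$. Moreover, $F(a)\le f(\varnothing)+(1+1/m)W$.
\end{lemma}
\begin{proof}
Let $z^{<u}$ be the restriction of $z$ to the elements that arrive before $u$. By multilinearity, $F(z)=f(\varnothing)+\sum_{u\in U}z_u\partial_uF(z^{<u})$. The first claim holds because $\partial_uF(z^{<u})\ge\partial_uF(a^{<u})\ge w_u$. The second holds because $\partial_uF(a^{<u})\le w_u+\tau/m\le(1+1/m)w_u$ for every $u\in U$.
\end{proof}

The vector $a$ need not belong to $P$. We now describe a family of ways to keep a part $z$ of it while leaving room for another vector $x$. For $0\le j<m$, let $U_j$ be the union of the sets $A_i$ with $i\equiv j\pmod m$. Let $Q$ be the polytope of all pairs
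\[
 (x,z)=\Bigl(\frac1m\sum_{j=0}^{m-1}x^j,\ \ a\odot\sum_{j=0}^{m-1}z^j\Bigr)\enspace,
\]
where $x^j,z^j\ge\zero$, $\supp(x^j)\subseteq U$, $\supp(z^j)\subseteq U_j$ and $x^j+z^j\in P$ for every $j$. Since the sets $U_j$ are disjoint and $\|a\|_\infty\le1/m$,
\begin{equation}\label{eq:Q}
 z\le a\quad\text{and}\quad x+z\in P\qquad\text{for every }(x,z)\in Q\enspace.
\end{equation}

\begin{lemma}\label{lem:room}
Given an independent set $X\subseteq U$, the greedy algorithm finds a vector $z$ such that $(\one_X,z)\in Q$ and
\[
 \ip{w}{z}\ge\frac{1-\rho}{m}\sum_{i=0}^h\theta_i\bigl(\rank(A_i\cup X)-|X|\bigr)\enspace.
\]
\end{lemma}
\begin{proof}
Fix $j$. Scan $U_j\setminus X$ from the highest level to the lowest, and add each element to a set $B_j$ if this keeps $X\cup B_j$ independent. For every level $i\equiv j$, the set $B_j$ contains at least $\rank(A_i\cup X)-|X|$ elements of level $i$ or higher. Let $\ell(u)$ be the level of $u\in B_j$. Summing a geometric series with ratio $\rho$ gives $\theta_{\ell(u)}\ge(1-\rho)\sum_{i\equiv j,\,0\le i\le\ell(u)}\theta_i$. Therefore,
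\[
 \sum_{u\in B_j}w_ua_u=\frac1m\sum_{u\in B_j}\theta_{\ell(u)}\ge\frac{1-\rho}{m}\sum_{i\equiv j}\theta_i\bigl(\rank(A_i\cup X)-|X|\bigr)\enspace.
\]
It remains to take $x^j=\one_X$ and $z^j=\one_{B_j}$, and to sum over $j$.
\end{proof}

Split the optimal solution into its stored part $O_1=\opt\cap U$ and its rejected part $O_2=\opt\setminus U$. Let $n_i$ be the number of elements $u\in O_2$ with $w_u\ge\theta_i$, and let $W'=\frac1m\sum_{i=0}^h\theta_in_i$. The next corollary shows that $W'$ measures how much of $a$ can be kept alongside $O_1$. The lemma after it shows that $W'$ also bounds the loss due to rejecting $O_2$.

\begin{corollary}\label{cor:room}
One can compute a vector $s$ such that $(\zero,s)\in Q$ and $\ip{w}{s}\ge(1-\rho)W$. There exists a vector $z^*$ such that $(\one_{O_1},z^*)\in Q$ and $\ip{w}{z^*}\ge(1-\rho)W'$. Furthermore, $W'\le W\le f(\opt)/(1-\rho)$.
\end{corollary}
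\begin{proof}
Lemma~\ref{lem:room} with $X=\varnothing$ gives $s$. By Lemma~\ref{lem:linear} and~\eqref{eq:Q}, $(1-\rho)W\le F(s)\le f(\opt)$. Every element counted by $n_i$ was rejected although its weight was at least $\theta_i$, so it is spanned by $A_i$. These elements form an independent set together with $O_1$, and hence
\[
 n_i\le\rank(A_i\cup O_1)-|O_1|\le|A_i|\enspace.
\]
This implies $W'\le W$, and Lemma~\ref{lem:room} with $X=O_1$ gives $z^*$.
\end{proof}

\begin{lemma}\label{lem:key}
Every vector $\zero\le z\le a$ has $F(z\vee\one_{O_1})\ge f(\opt)-W-\lambda W'+\ip{w}{z}-\err$.
\end{lemma}
\begin{proof}
Every $u\in O_2$ satisfies
\[
 w_u\le\tau+(e^{\lambda/m}-1)\sum_{0\le i\le h\colon\theta_i\le w_u}\theta_i\enspace,
\]
because $w_u\le\theta_h$, and thus the right-hand side is the first term of the sequence $\theta_0,\theta_1,\dots$ that exceeds $w_u$. The vector $a$ only grows over time, so $\partial_uF(a)\le w_u+\tau/m$. Summing over $O_2$ gives
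\[
 \sum_{u\in O_2}\partial_uF(a)\le2k\tau+m(e^{\lambda/m}-1)W'\le\lambda W'+\err\enspace,
\]
where we used $k\tau\le\mu/m$ and the bound on $W'$ from Corollary~\ref{cor:room}. By submodularity and~\eqref{eq:sampling},
\[
 F(a\vee\one_{O_1})\ge F(a\vee\one_\opt)-\sum_{u\in O_2}\partial_uF(a)\ge f(\opt)-\lambda W'-\err\enspace.
\]
Now let $z^+=(z\vee\one_{O_1})\wedge a$. Then $z\le z^+\le a$, and $\ip{w}{z^+}\ge\ip{w}{z}$ because the weights in $U$ are positive. Using submodularity and then both parts of Lemma~\ref{lem:linear}, we get
\[
 F(z\vee\one_{O_1})\ge F(a\vee\one_{O_1})+F(z^+)-F(a)\ge F(a\vee\one_{O_1})+\ip{w}{z}-W-\err\enspace.
\]
The last two inequalities together prove the lemma.
\end{proof}

This already suffices for the analysis of exhaustive search.

\begin{proposition}\label{prp:exhaustive}
Some independent subset of $U$ has value at least $\rho\cdot f(\opt)-\err$.
\end{proposition}
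\begin{proof}
By~\eqref{eq:Q}, the vectors $s$ and $z^*\vee\one_{O_1}$ belong to $P$, and both are supported on $U$. We have $F(s)\ge(1-\rho)W$. Since $\lambda>1$ and $W'\le W$, Lemma~\ref{lem:key} gives
\[
 F(z^*\vee\one_{O_1})\ge f(\opt)-W-(\lambda-1+\rho)W'-\err\ge f(\opt)-(\lambda+\rho)W-\err\enspace.
\]
Average these two bounds with weights $1-\rho$ and $\rho$. The coefficient of $W$ is $(1-\rho)^2-\rho(\lambda+\rho)=1-(\lambda+2)\rho=0$. Hence, one of the two vectors has value at least $\rho f(\opt)-\err$, and it can be rounded.
\end{proof}

The same two bounds give the ratio $\alpha/(1+(\lambda+1)\alpha)$ mentioned in the introduction, if one returns the better of a rounding of $s$ and the output of an offline $\alpha$-approximation algorithm on $U$.

\subsection{Post-processing in polynomial time}

Let $\kappa=1/(\lambda+1)=\rho/(1-\rho)$. The definitions give
\begin{equation}\label{eq:constants}
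 \frac1\beta=1+\frac1\kappa+\frac\kappa4\enspace,\qquad
 \Bigl(1+\frac1\kappa\Bigr)(1-\kappa)(1-\rho)=\lambda\enspace,\qquad
 (1+\kappa)(1-\rho)=1\enspace.
\end{equation}

Let $G$ be the multilinear extension of a non-negative submodular function on $U$, and let $x\in[0,1]^U$. Define $\bar x_u=\kappa x_u/(1+\kappa x_u)$. Number the elements $1,\dots,|U|$ so that $x_u(1-x_u)$ is non-decreasing in $u$. For a vector $q$, let $q^{(u)}$ be the result of replacing its first $u$ coordinates by those of $\bar x$. Define a vector $v(G,x)$ by
\[
 v_u=(1-\bar x_u)\cdot\partial_uG(\zero^{(u)})+\bar x_u\cdot\partial_uG(\one^{(u)})\enspace.
\]
The next lemma and its proof are due to Aggarwal and Lu~\cite[Lemma~4.1]{AL}. They state it for $1\le\kappa\le2$. Our $\kappa$ is smaller, so we repeat the argument.

\begin{lemma}\label{lem:AL}
Every $o\in\{0,1\}^U$ satisfies $G(\bar x)/\beta\ge G(o)+G(\zero)/\kappa-\ip{v(G,x)}{o-x}$.
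\end{lemma}
\begin{proof}
Let $b_u=\partial_uG(\zero^{(u)})$ and $c_u=\partial_uG(\one^{(u)})$, so that $c_u\le\partial_uG(o^{(u)})\le b_u$. Then
\begin{align*}
 G(o^{(u-1)})-G(o^{(u)})&=(o_u-\bar x_u)\,\partial_uG(o^{(u)})\le o_u(1-\bar x_u)b_u-(1-o_u)\bar x_uc_u\\
 &=v_u(o_u-x_u)+x_u(1-\bar x_u)b_u-(1-x_u)\bar x_uc_u\\
 &=v_u(o_u-x_u)+\tfrac1\kappa\bigl[G(\zero^{(u)})-G(\zero^{(u-1)})\bigr]\\
 &\qquad+\kappa x_u(1-x_u)\bigl[G(\one^{(u)})-G(\one^{(u-1)})\bigr]\enspace,
\end{align*}
where the last equality uses $\bar x_u=\kappa x_u(1-\bar x_u)$. We now sum over $u$. The left-hand side sums to $G(o)-G(\bar x)$, and the second term on the right sums to $(G(\bar x)-G(\zero))/\kappa$. The coefficients $\kappa x_u(1-x_u)$ are non-decreasing and lie in $[0,\kappa/4]$. Since $G\ge0$, summation by parts bounds the sum of the third term by $\frac\kappa4G(\bar x)$. The lemma follows from~\eqref{eq:constants}.
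\end{proof}

For a point $p=(x,z)\in Q$, define
\[
 \hat z=(1-\kappa)s+\kappa z\enspace,\qquad G_p(q)=F\bigl(\hat z+(\one-\hat z)\odot q\bigr)\enspace.
\]
Thus, $G_p$ is the multilinear extension of the non-negative submodular function $S\mapsto\Ex[f(S\cup\mathtt{R}(\hat z))]$ on $U$. We associate with $p$ a fractional solution and a direction, namely
\[
 y(p)=\hat z+(\one-\hat z)\odot\bar x\enspace,\qquad d(p)=\bigl(v(G_p,x),\ (1+\kappa)w\bigr)\in\mathbb{R}^U\times\mathbb{R}^U\enspace.
\]
Let $p^*=(\one_{O_1},z^*)\in Q$. The next lemma says that either $y(p)$ is a good solution, or $d(p)$ points towards $p^*$.

\begin{lemma}\label{lem:direction}
For every $p\in Q$, we have $y(p)\in P$ and $F(y(p))/\beta\ge f(\opt)-\ip{d(p)}{p^*-p}-\err$.
\end{lemma}
\begin{proof}
Since $\bar x\le\kappa x$, we have $y(p)\le(1-\kappa)s+\kappa(x+z)$, and the last vector is in $P$ by~\eqref{eq:Q}. Next, we apply Lemma~\ref{lem:AL} to $G_p$ and $o=\one_{O_1}$. Here $G_p(\bar x)=F(y(p))$, $G_p(o)=F(\hat z\vee\one_{O_1})$ and $G_p(\zero)=F(\hat z)$. As $\hat z\le a$, Lemmata~\ref{lem:linear} and~\ref{lem:key} yield
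\[
 \frac{F(y(p))}{\beta}\ge f(\opt)-W-\lambda W'+\Bigl(1+\frac1\kappa\Bigr)\ip{w}{\hat z}-\ip{v(G_p,x)}{\one_{O_1}-x}-\err\enspace.
\]
By Corollary~\ref{cor:room} and~\eqref{eq:constants},
\[
 \Bigl(1+\frac1\kappa\Bigr)\ip{w}{\hat z}\ge\lambda W+(1+\kappa)\ip{w}{z}\ge\lambda W+W'-(1+\kappa)\ip{w}{z^*-z}\enspace.
\]
Combining the two inequalities gives
\[
 \frac{F(y(p))}{\beta}\ge f(\opt)+(\lambda-1)(W-W')-\ip{d(p)}{p^*-p}-\err\enspace,
\]
and the second term is non-negative.
\end{proof}

As in~\cite{AL}, we control the inner product by online gradient ascent~\cite{Z}. Let $N=(h+1)k+1>|U|$. The diameter of $Q$ is at most $D=\sqrt{2N}$. Each derivative $\partial_uG_p(q)$ is the expectation of $f(S\cup\{u\})-f(S)$ for a set $S\subseteq U$ that is easy to sample, and this difference has absolute value at most $N\mu$. Hence, $O(N)$ value queries give an unbiased estimate of $d(p)$ whose Euclidean norm is at most $B=DN\mu$.

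\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{JointAscent}}\label{alg:post}
Compute $s$. Let $T\gets16m^2N^4$, $\eta\gets D/(B\sqrt T)$ and $p_1\gets(\zero,\zero)$.\;
Pick $t^*\in\{1,\dots,T\}$ uniformly at random.\;
\For{$t=1$ \KwTo $T$}{
 Sample an unbiased estimate $d_t$ of $d(p_t)$ with $\|d_t\|_2\le B$.\;
 Let $p_{t+1}\in Q$ be within distance $D/T$ of the projection of $p_t+\eta d_t$ onto $Q$.\;
}
\Return $y(p_{t^*})$.
\end{algorithm}

\begin{proposition}\label{prp:poly}
Algorithm~\ref{alg:post} returns a vector $y\in P$ such that $\Ex[F(y)]\ge\beta\cdot f(\opt)-\err$.
\end{proposition}
\begin{proof}
Projecting onto $Q$ does not increase the distance to $p^*$. Moving by $D/T$ inside $Q$ increases the squared distance by at most $2D^2/T$. Therefore,
\[
 \|p_{t+1}-p^*\|_2^2\le\|p_t-p^*\|_2^2-2\eta\ip{d_t}{p^*-p_t}+\eta^2B^2+2D^2/T\enspace.
\]
Summing over $t$ and taking expectations, we get
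\[
 \Ex\bigl[\ip{d(p_{t^*})}{p^*-p_{t^*}}\bigr]\le\frac{D^2+T\eta^2B^2+2D^2}{2\eta T}=\frac{2DB}{\sqrt T}=\frac\mu m\enspace.
\]
The proposition now follows from Lemma~\ref{lem:direction}.
\end{proof}

\section{Complete Algorithm}\label{sec:full}

In this section we remove the two assumptions of Section~\ref{sec:simplified}, and we verify that the post-processing also fits in $O(N)$ words. We begin with the estimate $\tau$, which we handle by a version of the guessing technique of~\cite{BMKK}.

Let $\mu'$ be the maximum of $f(\varnothing)$ and the singleton values seen so far, including that of the current element. We run one copy of Algorithm~\ref{alg:stream} for every integer power $\tau$ of $\Gamma$ in the range $[\mu'/\Gamma^2,\mu']$. A copy is started when its $\tau$ enters this range, and it is deleted when its $\tau$ leaves the range. At most three copies exist at any time.

\begin{lemma}\label{lem:guess}
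When the stream ends, some copy has $\mu/\Gamma^2\le\tau\le\mu/\Gamma$. This copy is in the state that it would have reached by processing the entire stream.
\end{lemma}
\begin{proof}
The interval $[\mu/\Gamma^2,\mu/\Gamma]$ contains a power $\tau$ of $\Gamma$. Since $\mu'$ increases to $\mu$, the copy of $\tau$ is started at some point and is never deleted. Each element $u$ that arrived before that point has $\partial_uF(\zero)\le f(\{u\})<\tau=\theta_0$, so Algorithm~\ref{alg:stream} would have rejected it.
\end{proof}

\begin{lemma}\label{lem:estimate}
The weights can be computed exactly in time $2^{O(N)}$ per element. Alternatively, they can be computed in time $\mathrm{poly}(k,m)\cdot\log(mn)$ per element so that, with probability at least $1-1/m$, all the weights of the copy from Lemma~\ref{lem:guess} obey~\eqref{eq:weight}. Both methods use $O(N)$ words.
\end{lemma}
\begin{proof}
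When $u$ arrives, $\partial_uF(a)=\Ex[f(\mathtt{R}(a)\cup\{u\})-f(\mathtt{R}(a))]$. This expectation can be evaluated by enumerating the subsets of $\supp(a)$. For the second method, note that the random variable has absolute value at most $N\mu'\le N\Gamma^2\tau$. By Hoeffding's inequality, the mean of $O(m^2N^2\Gamma^4\log(mn))$ samples is within $\tau/(2m)$ of the expectation with probability at least $1-1/(mn)$. We let $w_u$ be this mean minus $\tau/(2m)$, and take a union bound.
\end{proof}

\begin{lemma}\label{lem:implement}
Algorithm~\ref{alg:post} can be implemented in $\mathrm{poly}(k,m)$ time and $O(N)$ words. Within the same bounds, its output $y$ can be rounded to an independent set of expected value at least $F(y)-\err$.
\end{lemma}
\begin{proof}
Consider a linear objective $\ip{c}{x}+\ip{c'}{z}$ over $Q$. It can be maximized separately for each pair $(x^j,z^j)$. Give $u$ the weight $\max\{c_u/m,\,a_uc'_u\}$ if $u\in U_j$, and the weight $c_u/m$ otherwise. Then find an independent set of maximum weight greedily, and put each of its elements into $x^j$ or $z^j$ according to the term that attains its weight.

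To project a point $q$ onto $Q$, we minimize $\|p-q\|_2^2$ by the Frank--Wolfe method. Each iteration solves one linear problem and moves the current point towards its solution, so only a constant number of vectors are kept. After $O(D^2/\zeta^2)$ iterations, the objective is within $\zeta^2$ of its minimum~\cite[Theorem~1]{J}. The current point is then within distance $\zeta$ of the projection. We take $\zeta=D/T$.

To round $y$, we apply the same method to the matroid polytope restricted to $U$, with $q=y$ and $\zeta=1/(mN^2)$. This generates, one set at a time, a convex combination $y'$ of independent sets such that $|F(y')-F(y)|\le N\mu\|y'-y\|_1\le\mu/m$. Later iterations do not change the relative weights of the sets already generated. Hence, swap rounding can merge each set as soon as it appears.
\end{proof}

We can now prove our main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
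Choose $m=\Theta(1/\varepsilon)$ with a large enough constant, so that $N=O(k\varepsilon^{-1}\log(k/\varepsilon))$. The value $\mu$ is known when the stream ends, so we can select the copy of Lemma~\ref{lem:guess}. For part~(a), we use exact weights and output the best independent subset of $U$. Proposition~\ref{prp:exhaustive} gives the ratio. For part~(b), we use sampled weights, run Algorithm~\ref{alg:post}, and round its output. By Proposition~\ref{prp:poly} and Lemmata~\ref{lem:estimate} and~\ref{lem:implement}, the expected value is at least $(1-1/m)(\beta f(\opt)-\err)\ge(\beta-\varepsilon)f(\opt)$.
\end{proof}

\appendix

\section{Inapproximability in Polynomial Time}\label{app:queries}

In this appendix we show that the function $\varphi$ also governs the hardness of the problem. The notation introduced in each appendix is local to it.

\begin{theorem}\label{thm:transfer}
For every $r\in(0,1/2]$ and $\alpha>\varphi(r)$, there is a constant $c>0$ with the following property. Suppose that a single-pass semi-streaming algorithm achieves $\alpha$-approximation for non-negative submodular functions over matroids, using at most $2^{ck}\mathrm{poly}(n)$ value queries. Then some single-pass semi-streaming algorithm achieves $r$-approximation for non-negative monotone submodular functions over all matroids of large enough rank. The same holds with partition matroids in both places.
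\end{theorem}

We couple a monotone instance with a version of the hard instance for unconstrained maximization due to Feige, Mirrokni and Vondr\'ak~\cite{FMV} (see also~\cite{V}). Let $g$ be a non-negative monotone submodular function on $V$, and let $\ell=k+\lceil\log_2^2n\rceil$. Append to the stream a set $Y$ of $2\ell$ new elements on which the matroid places no restriction. The rank becomes $k+2\ell$, and a partition matroid remains a partition matroid.

Split $Y$ into two sets $Y_1$ and $Y_2$ of size $\ell$. For $X\subseteq Y$, let $x_i=|X\cap Y_i|/\ell$, $t=(x_1+x_2)/2$ and $d=(x_1-x_2)/2$. Given $\gamma>0$ and $\zeta\in(0,1/2)$, we define, for $S\subseteq V$,
\[
 \pi(X)=t^2-\bigl(\max\{|d|-\zeta,0\}\bigr)^2\enspace,\qquad
 f(S\cup X)=(1-\pi(X))\cdot g(S)+2\gamma\cdot(t-\pi(X))\enspace.
\]
Let $\bar f$ be defined in the same way with $t^2$ in place of $\pi(X)$. The function $\bar f$ does not depend on the split, and it agrees with $f$ whenever $|d|\le\zeta$. On subsets of $V$, both functions equal $g$.

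\begin{lemma}\label{lem:gadget}
The functions $f$ and $\bar f$ are non-negative and submodular. For all $S\subseteq V$ and $X\subseteq Y$,
\[
 f(S\cup Y_1)\ge(1-2\zeta)(g(S)+\gamma)\qquad\text{and}\qquad
 \bar f(S\cup X)\le\frac{(g(S)+\gamma)^2}{g(S)+2\gamma}\enspace.
\]
\end{lemma}
\begin{proof}
Non-negativity follows from $\pi\le t^2\le t\le1$. As a function of $(x_1,x_2)\in[0,1]^2$, $\pi$ is continuously differentiable and piecewise quadratic. Its first derivatives are at least $t-|d|\ge0$, and on each piece its second derivatives belong to $\{0,\frac12,1\}$. Thus, the marginals of the set function $\pi$ are non-negative and non-decreasing.

The marginal of $u\in V$ with respect to $f$ is $(1-\pi(X))(g(S\cup\{u\})-g(S))$. The marginal of $u\in Y$ is $\gamma/\ell-(g(S)+2\gamma)(\pi(X\cup\{u\})-\pi(X))$. Since $g$ is monotone and submodular, both are non-increasing in $S$ and in $X$. The same argument applies to $\bar f$.

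The first inequality holds because $X=Y_1$ has $t=1/2$ and $\pi(X)=\zeta-\zeta^2$. The second holds because $(1-t^2)g(S)+2\gamma t(1-t)$ is maximized at $t=\gamma/(g(S)+2\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Pick $r'\in(r,2/3)$ with $\varphi(r')<\alpha$, and let $\gamma_0=(r')^2/(2-3r')$. Substituting this value gives
\[
 \frac{(r'+\gamma_0)^2}{(r'+2\gamma_0)(1+\gamma_0)}=\varphi(r')\enspace.
\]
By continuity, we can choose $\zeta$ so small that
\begin{equation}\label{eq:gap}
 \frac{(r'+\gamma)^2}{r'+2\gamma}\le(\alpha-2\zeta)(1-2\zeta)(1+\gamma)\qquad\text{for all }\gamma\in[\gamma_0,(1+\zeta)\gamma_0]\enspace.
\end{equation}
Let $c=\zeta^2/3$, and let $ALG$ be the assumed algorithm.

For the analysis, scale $g$ so that its optimal value is $1$, and consider any $\gamma$ in the range of~\eqref{eq:gap}. Run $ALG$ on $\bar f$, and let $S\cup X$ be its output. We claim that $\Pr[g(S)\ge r']\ge\zeta$ when $k$ is large.

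To see this, choose the split of $Y$ uniformly at random, independently of the run. By Hoeffding's inequality for sampling without replacement, a fixed subset of $Y$ has $|d|>\zeta$ with probability at most $2e^{-2\zeta^2\ell}$. The run makes at most $2^{3c\ell}\mathrm{poly}(n+2\ell)=2^{\zeta^2\ell+o(\ell)}$ value queries. Thus, for large $k$, all the queries and the output have $|d|\le\zeta$ with probability at least $1-\zeta$. In this event, $ALG$ behaves identically on $f$, and its output has the same value under $f$ and $\bar f$.

Let $f^*$ be the optimal value for $f$, which is the same for all splits. Lemma~\ref{lem:gadget} gives $f^*\ge(1-2\zeta)(1+\gamma)$. The upper bound in that lemma increases with $g(S)$. Hence, by~\eqref{eq:gap}, $g(S)<r'$ implies $\bar f(S\cup X)\le(\alpha-2\zeta)f^*$. The guarantee of $ALG$ on $f$ now yields
\[
 \alpha f^*\le(\alpha-2\zeta)f^*+\bigl(\zeta+\Pr[g(S)\ge r']\bigr)f^*\enspace,
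\]
which proves the claim.

The algorithm for $g$ runs $J$ independent copies of $ALG$ on $V$, where $J$ is a constant such that $(1-(1-\zeta)^J)r'\ge r$. This part of the simulation does not depend on $\gamma$. The algorithm also records the largest singleton value $\mu$ of $g$. Since the optimal value lies in $[\mu,k\mu]$, one of the numbers $\gamma_0\mu(1+\zeta)^j$ with $0\le j\le\lceil\log_{1+\zeta}k\rceil$ is a suitable $\gamma$. For each copy and each of these numbers in turn, the algorithm resumes $ALG$ from its saved state and feeds it $Y$, answering queries according to $\bar f$. It returns the best set $S$ found. By the claim, the expected value is at least $r$ times the optimum. The memory used is $(k+2\ell)\cdot\mathrm{polylog}(n+2\ell)=k\cdot\mathrm{polylog}(n)$.
\end{proof}

Theorem~1.1 of~\cite{HMM} states that every randomized single-pass algorithm with $k\cdot\mathrm{polylog}(n)$ bits of memory has instances of arbitrarily large rank on which its ratio is below $0.31857$. These instances consist of an unweighted coverage function and a partition matroid. Since $\varphi(0.31857)<0.30714$, we obtain the following corollary.

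\begin{corollary}\label{cor:hard}
There is a constant $c>0$ such that no single-pass semi-streaming algorithm making at most $2^{ck}\mathrm{poly}(n)$ value queries achieves $0.3072$-approximation for non-negative submodular functions, even over partition matroids. If $\rho$ is the optimal ratio for monotone functions at large rank, then the same holds for every constant ratio above $\beta$ over general matroids, with $c$ depending on the ratio.
\end{corollary}

\section{Inapproximability with Large Memory}\label{app:memory}

In this appendix we measure memory by the number of stored elements, as in the lower bounds of~\cite{AEFNS,HKMY}. The output must consist of stored elements, and a discarded element is lost. Apart from this, the algorithm may remember anything, use unlimited time, and query any set of elements that have arrived.

\begin{theorem}\label{thm:memory}
There is a constant $c>0$ such that, for infinitely many $k$, no randomized single-pass algorithm storing at most $2^{k^c}$ elements achieves $0.35$-approximation for monotone submodular functions over partition matroids of rank $k$.
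\end{theorem}

The outline of the construction follows~\cite{HMM}. The parts of the matroid (\emph{sellers}) offer one element for each guess of a hidden \emph{key}, these elements cover \emph{buyers}, and the value of wrong guesses is bounded by tangent lines. The geometric sequence of phases goes back to Kapralov~\cite{K}, and the rounds within a phase resemble the instance of~\cite{FNSZ}. The new ingredient is a family of keys whose size is exponential in a power of the number of sellers. The proof is self-contained.

\subsection{The instance}

\textbf{Parameters.}
Let $b=2/3$ and $C=e^{-3/5}$, and fix a small $\xi>0$. We choose further constants in the following order, each small or large enough given the earlier ones: a small $\delta>0$ and a large integer $L$; large integers $R$ and $T$; a small $\gamma>0$ whose inverse is an integer; large integers $r$ and $D$. The only growing parameter is $q$, a multiple of $1/\gamma$. Let $\theta=L/(L-1)$, $\delta'=-\ln(1-\delta)$ and
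\[
 p_i=\bigl(1-(1-\delta)^{1+b}\bigr)(1-\delta)^{(1+b)(i-1)}\qquad(i\ge1)\enspace,
\]
so that $\sum_{i\ge1}p_i=1$. We write $[q]=\{1,\dots,q\}$.

\textbf{Keys.}
A key $g$ consists of $L$ disjoint subsets of $[q]$, each of size $\gamma q$, which are indexed by the \emph{colors} in $\mathbb{Z}_L$. Their union is denoted by $\supp(g)$. For a letter $a\in[q]$, let $g(a)$ be its color if it has one, and $0$ otherwise. We fix $N=2^{\Omega(q)}$ keys $g_1,\dots,g_N$ such that
\begin{equation}\label{eq:keys}
 |\supp(g_j)\cap\supp(g_{j'})|\le2(L\gamma)^2q\qquad\text{whenever }j\ne j'\enspace.
\end{equation}
Such keys exist by Hoeffding's inequality and a union bound, applied to independent random keys.

A \emph{word} of length $\ell$ is a tuple $(a_0;a_1,\dots,a_\ell)\in\mathbb{Z}_L\times[q]^\ell$. Its letters are $a_1,\dots,a_\ell$. We extend $g$ to words by mapping this tuple to $a_0+\sum_{i\ge1}g(a_i)\in\mathbb{Z}_L$. Because of $a_0$, a uniformly random word is mapped to a uniformly random element of $\mathbb{Z}_L$.

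\textbf{The stream and the matroid.}
Choose hidden indices $J_t$ and $K_{t,i}$, for $t\in[T]$ and $i\ge1$, uniformly and independently from $[N]$. A seller is a tuple $s=(s_1,\dots,s_T)$ of words of length $r-1$. Let $\sigma(s)$ be the first $t$ with $g_{J_t}(s_t)=0$, or $T+1$ if there is no such $t$. For any hidden indices and a uniformly random seller,
\begin{equation}\label{eq:sellers}
 \Pr_s[\sigma(s)\ge t]=\theta^{-(t-1)}\quad(1\le t\le T+1)\enspace,\qquad\text{and so}\qquad\Ex_s[\theta^{\sigma(s)-1}]=\frac TL+1\enspace.
\end{equation}

The stream consists of \emph{rounds} $(t,i)\in[T]\times[R]$ in lexicographic order, and we call $t$ the \emph{phase}. Round $(t,i)$ contains $D$ elements of type $(s,t,i,j,j')$ for every seller $s$ with $\sigma(s)\ge t$ and all $j,j'\in[N]$. A set is independent if it contains at most $D$ elements of each seller. The rank is $k=D(Lq^{r-1})^T$, and therefore $N=2^{k^{\Omega(1)}}$.

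\textbf{The objective.}
For a set $S$, let $x(s,t,i,j,j')$ be the number of its elements of this type divided by $D$. A buyer of phase $t$ is a tuple of words $y=(y_1,\dots,y_T)$ in which $y_t$ has length $r$, the other words have length $r-1$, and $g_{J_{t'}}(y_{t'})\ne0$ for all $t'<t$. Let $y_{t,\ell}$ be the $\ell$-th letter of $y_t$, and let $y^{-\ell}$ be the seller obtained by deleting this letter. Define the loads
\[
 I_{i,j'}(y)=\frac{1}{\gamma rp_i}\sum_{j\in[N]}\ \sum_{\ell\in[r]\colon y_{t,\ell}\in\supp(g_j)}x(y^{-\ell},t,i,j,j')\enspace.
\]
Let $\omega_{i,j'}$, for $i\ge1$ and $j'\in[N]$, be independent bits that equal $1$ with probability $\delta$. Let $\nu$ be the first $i$ with $\omega_{i,K_{t,i}}=1$. The objective is $f=\sum_{t=1}^Tf_t$, where
\[
 f_t(S)=\Ex_{y,\omega}\Bigl[1-\prod_{i\le\min\{\nu,R\}}\ \prod_{j'\in[N]}\bigl(1-\omega_{i,j'}\min\{1,I_{i,j'}(y)\}\bigr)\Bigr]
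\]
and $y$ is a uniformly random buyer of phase $t$. Each factor is a non-negative, non-increasing and supermodular function of $S$, and products of such functions have the same three properties. Thus, $f$ is monotone and submodular, and $0\le f\le T$.

\subsection{Analysis}

Call an element of type $(s,t,i,j,j')$ \emph{wrong} if $j\ne J_t$ and $j'\ne K_{t,i}$.

\begin{observation}\label{obs:wrong}
If an algorithm stores at most $M$ elements, then its output consists of wrong elements with probability at least $1-2TRM/N$.
\end{observation}
\begin{proof}
Consider the stream up to the end of round $(t,i)$. This prefix, and the restrictions of $f$ and the matroid to it, are determined by the hidden indices of the earlier phases together with $K_{t,1},\dots,K_{t,i-1}$. Hence, the set stored at that moment is independent of $(J_t,K_{t,i})$. It contains an element of round $(t,i)$ that is not wrong with probability at most $2M/N$. The observation follows by a union bound over the rounds.
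\end{proof}

\begin{lemma}\label{lem:opt}
For all values of the hidden indices, $f(\opt)\ge(1-4\xi)T$.
\end{lemma}
\begin{proof}
For every seller $s$ with $t=\sigma(s)\le T$ and every $i\le R$, take $\lfloor Dp_i\rfloor$ elements of type $(s,t,i,J_t,K_{t,i})$. This set is independent. Consider a buyer $y$ of phase $t$, and let $g=g_{J_t}$. Whenever the letter $y_{t,\ell}$ has the color $g(y_t)$, we have $\sigma(y^{-\ell})=t$. For large $r$, all but a $\xi$ fraction of the buyers have at least $(1-\xi)\gamma r$ letters of every color in $y_t$. For large $D$, these buyers have $I_{i,K_{t,i}}(y)\ge(1-\xi)^2$ for all $i\le R$. Finally, $\Pr[\nu\le R]\ge1-\xi$ for large $R$. The factor with $i=\nu$ and $j'=K_{t,\nu}$ now shows that $f_t\ge(1-\xi)^4$.
\end{proof}

\begin{lemma}\label{lem:wrong}
For all values of the hidden indices, every independent set $S$ of wrong elements has $f(S)\le(0.3481+O(\xi))T$, where the hidden constant is absolute.
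\end{lemma}
\begin{proof}
Fix a phase $t$, and let $I_i(y)=\sum_{j'}I_{i,j'}(y)$. Only indices $j'\ne K_{t,i}$ carry load, and their bits are independent of $\nu$. Moreover, $1-\delta u\ge e^{-\delta'u}$ for $u\in[0,1]$. Taking the expectation over these bits therefore gives
\[
 f_t(S)\le\Ex_{y,\nu}\Bigl[1-\exp\Bigl(-\delta'\sum_{i\le\min\{\nu,R\}}I_i(y)\Bigr)\Bigr]\enspace.
\]
Let $\psi(Z)=1-Z+Z\ln Z$, with $\psi(0)=1$. For $Z\in[0,1]$ we have $\psi(Z)\in[0,1]$, and $1-e^{-u}\le\psi(Z)+Zu$ for all $u\ge0$. We choose the slope $Z$ as a function of $y$ and $\nu$. Let $\sigma(y)$ be the first $t'>t$ with $g_{J_{t'}}(y_{t'})=0$, or $T+1$ if there is none, and set
\[
 Z=\begin{cases}
 0&\text{if }g_{J_t}(y_t)=0\enspace,\\
 \min\{1,\ C\theta^{\sigma(y)-t}(1-\delta)^{b(\nu-1)}\}&\text{otherwise}\enspace.
 \end{cases}
\]
Then
\begin{equation}\label{eq:tangent}
 f_t(S)\le\Ex[\psi(Z)]+\delta'\sum_{i\le R}\Ex\bigl[Z\cdot\one[\nu\ge i]\cdot I_i(y)\bigr]\enspace.
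\end{equation}

We first bound the second term. A uniformly random pair $(y,\ell)$ can be generated by taking a random seller $s$ with $\sigma(s)\ge t$, and inserting a random letter $a$ at a random position $\ell$ of $s_t$. By~\eqref{eq:sellers}, the second term equals $\Ex_s[\sum_{i,j,j'}\chi(s,t,i,j)\,x(s,t,i,j,j')]$, where $s$ is uniform over all sellers and
\[
 \chi(s,t,i,j)=\frac{\delta'\theta^{t-1}}{\gamma p_i}\cdot\Ex_{a,\ell,\nu}\bigl[Z\cdot\one[\nu\ge i]\cdot\one[a\in\supp(g_j)]\bigr]\enspace.
\]
We claim that every type occurring in $S$ satisfies
\begin{equation}\label{eq:charge}
 \chi(s,t,i,j)\le\frac{C\delta\delta'}{p_1^2}\cdot L\theta^{\sigma(s)-1}\enspace.
\end{equation}
If $\sigma(s)>t$, then $\sigma(y)=\sigma(s)$. In this case~\eqref{eq:charge} follows from $\Pr[a\in\supp(g_j)]=L\gamma$ and
\[
 \Ex\bigl[(1-\delta)^{b(\nu-1)}\one[\nu\ge i]\bigr]=\sum_{i'\ge i}\delta(1-\delta)^{(1+b)(i'-1)}=\frac{\delta p_i}{p_1^2}\enspace.
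\]
If $\sigma(s)=t$, then $g_{J_t}(y_t)=g_{J_t}(a)$, so $Z=0$ unless $a\in\supp(g_{J_t})$. Since $j\ne J_t$, Inequality~\eqref{eq:keys} gives $\chi(s,t,i,j)\le2\delta'L^2\gamma\,\theta^{t-1}/p_R$. This implies~\eqref{eq:charge} for small enough $\gamma$.

As $S$ is independent, the values $x$ of each seller sum to at most $1$ over all phases. By~\eqref{eq:sellers} and~\eqref{eq:charge}, the second terms of~\eqref{eq:tangent} therefore sum to at most
\[
 \frac{C\delta\delta'}{p_1^2}(T+L)\le\Bigl(\frac{C}{(1+b)^2}+O(\xi)\Bigr)T=(0.36\,C+O(\xi))T\enspace,
\]
where we used that $\delta$ is small and $T\ge L/\xi$.

We now bound the first term. The event $g_{J_t}(y_t)=0$ has probability $1/L$. The variable $\sigma(y)-t$ is geometric with parameter $1/L$, truncated at $T+1-t$. The truncation has an effect with probability $\theta^{-(T+1-t)}$, and these probabilities sum to at most $L$ over all $t$. Without the truncation, $(\sigma(y)-t)\ln\theta$ and $(\nu-1)\delta'$ converge in distribution, as $L\to\infty$ and $\delta\to0$, to independent exponential variables $E_1$ and $E_2$ of mean $1$. Since $\psi$ is bounded and continuous, the first terms of~\eqref{eq:tangent} sum to at most $(\Psi+O(\xi))T$, where
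\[
 \Psi=\Ex\bigl[\psi\bigl(\min\{1,Ce^{E_1-bE_2}\}\bigr)\bigr]\enspace.
\]
The variable $bE_2-E_1$ has density $\frac35e^u$ at $u<0$ and density $\frac35e^{-3u/2}$ at $u>0$. Also, $1-\psi(e^{-v})=e^{-v}(1+v)$. Splitting the integral at $-3/5$ and at $0$ gives
\[
 1-\Psi=\frac{3C}{5}\Bigl[1+\int_{-3/5}^0\bigl(\tfrac85+u\bigr)\,du+\int_0^\infty e^{-5u/2}\bigl(\tfrac85+u\bigr)\,du\Bigr]=\frac{3C}5\,[1+0.78+0.8]=1.548\,C\enspace.
\]
Altogether, $f(S)\le(1-1.188\,C+O(\xi))T$, and $1-1.188e^{-3/5}<0.3481$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:memory}]
Consider an algorithm that stores at most $\sqrt N$ elements. By Observation~\ref{obs:wrong} and Lemma~\ref{lem:wrong}, the expected value of its output is at most $(0.3481+O(\xi)+2TR/\sqrt N)T$. The same bound then holds for some fixed choice of the hidden indices. By Lemma~\ref{lem:opt}, the ratio on this instance is below $0.35$ when $\xi$ is a small enough constant and $q$ is large. Since $\sqrt N=2^{k^{\Omega(1)}}$, the theorem follows.
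\end{proof}

\end{document}
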